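# Dynamic Weighted Geometric Set Cover via Monotone Dynamic Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

In fully dynamic geometric set cover, points and weighted ranges are inserted and deleted, and we must maintain a cheap set of ranges that covers all points. For weighted intervals, Chan, He, Suri and Xue (SODA'22) achieved ratio $3+o(1)$ with amortized update time $2^{O(\sqrt{\log n\log\log n})}$. For unit squares they achieved a constant ratio, with amortized update time $2^{O(\sqrt{\log n})}$ for unit weights and $n^{\gamma}$, for any constant $\gamma>0$, for general weights.

We give deterministic algorithms with *polylogarithmic worst-case update time* for both problems. They maintain a $(1+\varepsilon)$-approximation for weighted intervals and an $O(1)$-approximation for weighted unit squares. The latter result is new even for unit weights. We also obtain $(1+\varepsilon)$-approximations for weighted interval hitting set and for weighted domination in interval graphs.

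Our algorithms store the rows of a dynamic program (DP) as monotone step functions with few pieces, following Henzinger, Neumann, Räcke and Schmid (STACS'23). The natural DPs for covering do not have this form. We show that they can be replaced by DPs that do, and that the resulting loss does not accumulate over the levels of the recursion.

## 1 Introduction

Geometric set cover is a basic problem in computational geometry. Given points and weighted ranges, such as intervals or squares, the task is to cover all points by ranges of minimum total weight. Agarwal, Chang, Suri, Xiao and Xue [1] introduced its fully dynamic version, in which both points and ranges are inserted and deleted.

For intervals of unit weight, Chan, He, Suri and Xue [5] maintain a $(1+\varepsilon)$-approximation with polylogarithmic amortized update time. Once we add weights or a second dimension, the known bounds become much weaker. The best ones we know of are also from [5] and are stated in the abstract. This leaves two questions. *Can weighted intervals be handled as accurately and as quickly as unweighted ones? Is a constant ratio with polylogarithmic update time possible for unit squares?*

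**Our Contributions.** We answer both questions affirmatively, for every fixed accuracy.

Our starting point is an idea of Henzinger, Neumann, Räcke and Schmid [9]. A monotone row of a DP table can be rounded to a step function with polylogarithmically many pieces. If the dependencies between the rows are shallow, an update only requires recomputing a few such functions.

The DPs for covering do not meet their criterion. The left-to-right DP has a dependency path of length $n$. The divide-and-conquer DP is shallow, but its subproblems have two free ends, and even a rounded table can have $\Omega(n)$ steps. We overcome this in three ways:

- We store rows only for subproblems that have one end fixed by a node of a search tree. Any other subproblem is solved by chaining a few stored entries and input ranges.
- Fixing an end forces us to pay twice for the range that crosses it. We show that it suffices to do so for an $\varepsilon$-fraction of the optimal weight, in total over all levels of the tree.
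- For unit squares, we cut an optimal solution into vertical strips in which one side consists of a single square. This reduces the problem to two nested one-dimensional DPs.

Throughout, $n$ is a given upper bound on the number of points and ranges, weights lie in $[1,W]$, and the instance is initially empty. We work on a real RAM with the floor function.

One cheap range can make all other ranges superfluous, so the solution must be stored implicitly. As in [1, 5], it is a multiset of ranges. A *value query* returns an upper bound on its weight that satisfies the approximation guarantee, or $\infty$ if no cover exists. A *membership query* returns the multiplicity of a given range, and a *reporting query* lists the solution. In all our results these queries take constant time, at most the update time, and $O(\log n)$ time per listed range, respectively.

**Our Results for Intervals.** We solve a more general problem, which we call *dominance cover*. The points lie in the plane, and each range is a quadrant of the form $\{(x,y): x\le a,\ y\ge b\}$.

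**Theorem 1.** *Let $\varepsilon\in(0,1]$. There is a deterministic algorithm for fully dynamic weighted dominance cover that maintains a $(1+\varepsilon)$-approximate solution with worst-case update time $2^{O(1/\varepsilon)}\operatorname{polylog}(nW)$. Ratio $2+\varepsilon$ can be maintained with worst-case update time $\operatorname{poly}(1/\varepsilon,\log(nW))$.*

The degree of the polylogarithm does not depend on $\varepsilon$. It is large, and we have not tried to optimize it.

**Corollary 2.** *The same bounds hold for weighted interval set cover, weighted interval hitting set, and weighted dominating set in interval graphs under insertions and deletions of intervals.*

**Our Results for Unit Squares.** Our second result improves on the update time $n^{\gamma}$ for weighted unit squares and on $2^{O(\sqrt{\log n})}$ for unweighted ones. It also replaces amortized bounds by worst-case bounds.

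**Theorem 3.** *There is a deterministic algorithm for fully dynamic weighted set cover with axis-parallel unit squares that maintains a $25$-approximate solution with worst-case update time $\operatorname{polylog}(nW)$. The same holds for weighted hitting set.*

Two natural strengthenings are unlikely. For squares of arbitrary sizes, Dallant and Iacono [7] proved polynomial conditional lower bounds on dynamic approximate set cover. Moreover, covering points by unit squares is W[1]-hard [13], so Theorem 1 does not extend to unit squares unless FPT = W[1].

**Organization of Our Paper.** Section 2 develops the tools shared by both algorithms. Section 3 treats dominance cover, and Section 4 treats unit squares. Appendix A discusses related work and the origin of the techniques we use. Appendix B contains the proofs omitted from Section 2.

**Open Problems and Future Work.** We do not know whether ratio $1+\varepsilon$ is possible with a polynomial dependence on $1/\varepsilon$, as it is for unweighted intervals. It would also be interesting to treat halfplanes and unit disks. Our algorithms use that a quadrant on the boundary of a solution appears next to its own corner, and these ranges have no such distinguished location.

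## 2 Maintaining Monotone Rows on a Search Tree

In this section we set up a search tree on the input and show how to combine a few partial solutions almost optimally.

**Objects and the Search Tree.** A quadrant has one of the types NW, NE, SW and SE, according to the direction in which it extends from its corner. An *object* is a point or a quadrant, where a quadrant is located at its corner. We enlarge all quadrants infinitesimally and break the remaining ties symbolically. Thus all objects have distinct $x$-coordinates and distinct $y$-coordinates, and no incidence changes.

The *height* of an object is its $y$-coordinate, and its *position* is its rank in the $x$-order. A *segment* is a set of consecutive positions. A quadrant *spans* a position if its projection to the $x$-axis contains that position.

We store the objects from left to right in the leaves of an AVL tree. For a node $u$ we use the following notation:

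- $I_u$ is the segment of its leaves, and $L_u$ and $R_u$ are the segments of its two children.
- $Q_u$ is the set of quadrants whose corners lie in $I_u$.
- $h(u)$ is the length of the longest path from $u$ down to a leaf.

Let $H=O(\log n)$ be a fixed upper bound on $h(u)$.

**Parameters and Rounding.** Fix $\varepsilon\in(0,1]$ and an integer $M\ge1$. We round all weights up to powers of $1+\varepsilon$, and we let $\Omega$ be the set of possible rounded weights. This loses a factor $1+\varepsilon$, and from now on all weights are rounded. We set
$$K=2^{M+4}(H+1)+3,\qquad \delta=\frac{\varepsilon}{K(H+1)},\qquad \lambda=(1+\delta)^K,\qquad \alpha=(1+2\varepsilon)\Big(1+\frac1M\Big).$$
Then $\lambda^{H+1}\le e^{\varepsilon}\le 1+2\varepsilon$.

The set $\mathcal C$ of *budgets* consists of $0$ and the powers $1,\,1+\delta,\,(1+\delta)^2,\dots$ up to the first one that is at least $1000nW$. We call a quantity *small* if it is at most $(2^M\varepsilon^{-1}\log(nW))^{O(1)}$. In particular, $K$, $|\Omega|$ and $|\mathcal C|$ are small.

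The following operations can be supported with small worst-case update and query times (see Appendix B.1):

- **(P1)** Decide whether an axis-parallel rectangle contains a point.
- **(P2)** Among the quadrants of a given type that have weight at most $\omega\in\Omega$ and a corner in a given segment, find the lowest and the highest one.
- **(P3)** Find the $j$-th highest object in a given segment.

We will run binary searches with predicates that need not be monotone. Such a search returns either nothing or an element that satisfies the predicate. If the predicate holds on the first $j\ge1$ elements, it returns the $j$-th element or a later one.

**Chaining Few Pieces.** Suppose that some of the points are declared *relevant*. A *test* takes a segment $I$ and returns a *price* in $\{0\}\cup[1,\infty]$. If the price is finite, the test also returns a *piece*. This is an implicitly represented multiset of quadrants that covers the relevant points in $I$ and whose weight is at most the price. A segment is *$c$-easy* if each of its subsegments has price at most $c$.

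**Lemma 4.** *Given a test and a segment $I$, we can compute a value $\operatorname{Chain}(I)\in\mathcal C\cup\{\infty\}$ with a small number of calls to the test and small additional time. It has the following properties.*

1. *If $\operatorname{Chain}(I)<\infty$, we obtain at most $K$ pieces of total weight at most $\operatorname{Chain}(I)$ that cover the relevant points in $I$.*
2. *Suppose that $I$ can be partitioned into at most $K$ segments, where the $t$-th one is $c_t$-easy and $c_t\in\{0\}\cup[1,\infty)$. If $\lambda\sum_t c_t\le1000nW$, then $\operatorname{Chain}(I')\le\lambda\sum_t c_t$ for every subsegment $I'$ of $I$.*

Whenever we apply the second part, $\lambda\sum_tc_t$ is at most $6\alpha(1+2\varepsilon)\le108$ times the weight of a set of input quadrants. Such a set weighs at most $2nW$, so the condition always holds, and we do not mention it again.

**Rows and Shortcuts.** Each internal node $u$ stores some *rows*. A row belongs to a nested family of regions inside $I_u$. The cost of covering a region is monotone along such a family, so we can represent the row as a step function: for each budget $c\in\mathcal C$ we keep only the largest region that we managed to cover with budget $c$.

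We call these entries *shortcuts*. Each shortcut has a *certificate*, which is a list of quadrants and other shortcuts that together form its cover.

**Lemma 5.** *Suppose that each node $u$ stores a small number of shortcuts, which are computed in small time, in $O(1)$ rounds. Suppose that this computation depends only on the objects in $I_u$ and on the data stored in the subtree of $u$. Suppose also that certificates refer only to quadrants in $Q_u$, to shortcuts of proper descendants, and to shortcuts of $u$ from earlier rounds. Then all shortcuts can be maintained with small worst-case update time. For a solution given by a certificate of small length, membership queries take small time, and reporting takes $O(\log n)$ time per listed quadrant.*

## 3 Fully Dynamic Dominance Cover

In this section we only use NW quadrants. Quadrants of other types may be present in the tree and are ignored.

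For a segment $I$ and a threshold $y\in\mathbb R\cup\{-\infty\}$, let $P(I,y)$ be the set of points in $I$ of height at least $y$. Let $\operatorname{opt}_v(I,y)$ be the minimum weight of a cover of $P(I,y)$ by quadrants from $Q_v$. We prove the following statement, whose queries we will reuse in Section 4.

**Proposition 6.** *There is a data structure with small worst-case update time that answers the following query in small time. Given a node $v$, a segment $I\subseteq I_v$ and a threshold $y$, it returns a value $c\le\alpha\cdot\operatorname{opt}_v(I,y)$. If $c<\infty$, it also returns a certificate for a cover of $P(I,y)$ by quadrants from $Q_v$ of weight at most $c$. The query only inspects data in the subtree of $v$ and objects in $I_v$.*

### 3.1 The DP

**High-Level Description of the DP.** An optimal cover is a staircase that rises from left to right. Consider a part of it that crosses from $L_u$ into $R_u$. We replace this part by a left half and a right half, and both halves pay for the crossing quadrant.

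The lowest quadrant of the left half extends all the way to the left. Therefore the region of the left half is described by a single height, which gives a monotone row.

The right half has two parameters, namely its right end and its lower threshold. We fix the threshold to one of $|\Omega|$ canonical heights and obtain one monotone row for each of them. The canonical height may be too low, in which case it exposes points that the staircase does not cover. But then the quadrant that defines this height covers everything to its left, and we can use it instead.

**Formal DP Definition.** A shortcut of $u$ is a triple $(J,y',c')$ with $J\subseteq I_u$, together with a certificate for a cover of $P(J,y')$ by quadrants from $Q_u$ of weight at most $c'$.

For a node $v$ and a threshold $y$, we define the *$(v,y)$-test* on segments $I\subseteq I_v$. The relevant points are those of height at least $y$. The price of $I$ is the minimum of the following values, and it is $\infty$ if there is none:

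- (a) $0$, if $P(I,y)=\emptyset$;
- (b) the weight of a quadrant in $Q_v$ that spans all of $I$ and covers $P(I,y)$;
- (c) the value $c'$ of a shortcut $(J,y',c')$ in the subtree of $v$ with $I\subseteq J$ and $P(I,y)\subseteq P(J,y')$.

Each option remains available for subsegments of $I$. Hence a segment of price $c$ is $c$-easy.

The test takes small time. For (b), we find for each $\omega\in\Omega$ the lowest spanning quadrant of weight at most $\omega$ by (P2), and we check it by (P1). For (c), the shortcut must belong to an ancestor of the first position of $I$. Thus there is only a small number of candidates, and we check each by (P1).

**Computing the DP.** Let $u$ be an internal node. For $\omega\in\Omega$, let $y_u(\omega)$ be the smallest height of a quadrant with corner in $R_u$ and weight at most $\omega$, if there is one. Let $\operatorname{Chain}_{u,y}$ denote the procedure of Lemma 4 for the $(u,y)$-test *without the shortcuts of $u$ itself*.

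- *Left row.* For each $c\in\mathcal C$, we run a binary search over the heights of the objects in $I_u$, from high to low. We look for a height $y$ with $\operatorname{Chain}_{u,y}(L_u)\le c$ and store the shortcut $(L_u,y,c)$.
- *Right rows.* For each $c\in\mathcal C$ and each $\omega\in\Omega$ for which $y_u(\omega)$ exists, we run a binary search over the prefixes of $R_u$, from short to long. We look for a prefix $J$ with $\operatorname{Chain}_{u,y_u(\omega)}(J)\le c$ and store the shortcut $(J,y_u(\omega),c)$.

If a search returns nothing, we store nothing. The certificates are the pieces returned by Lemma 4, so all shortcuts are valid. The conditions of Lemma 5 hold.

**Queries.** To answer a query $(v,I,y)$, we apply Lemma 4 to $I$ with the full $(v,y)$-test.

### 3.2 Analysis

Fix a query $(v_0,I,y_0)$ with $I=[a,b]$. The answer is trivially correct if the optimum is $0$ or $\infty$, so assume that it is neither. Let $q_1,\dots,q_r$ be an optimal cover, sorted by position. Let $x_i$, $y_i$ and $w_i$ be the position, the height and the weight of $q_i$.

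Each $q_i$ covers a point of $P(I,y_0)$ that no other quadrant of the cover contains. This implies $y_1<\dots<y_r$ and $a<x_1$. If $r\ge2$, it also implies $x_{r-1}<b$ and $y_2>y_0$, by considering such a point for $q_r$ and for $q_1$, respectively. A point to the right of $x_{i-1}$ can only be covered by $q_i,\dots,q_r$. Therefore, for $i\ge 2$,
$$\text{every point of } P(I,y_0) \text{ to the right of } x_{i-1} \text{ is higher than } y_i. \tag{1}$$

We call the indices $2,\dots,r-1$ *inner*. For inner indices we write $\langle i,j\rangle$ for the segment $(x_{i-1},x_j]\subseteq I$. By (1), if $y\ge y_0$ and $q_k\in Q_v$, then every subsegment of $\langle k,k\rangle\cap I_v$ has price at most $w_k$ in the $(v,y)$-test.

**Blocks.** We arrange the inner indices in a binary tree of *blocks*, whose root is the interval $[2,r-1]$. A block $[k,k]$ is a leaf, and its *pivot* is $k$. For a block $[s,t]$ with $s<t$ we make the following definitions:

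- Its *node* is the lowest node $u$ with $\langle s,t\rangle\subseteq I_u$.
- Its *pivot* is the index $k$ for which $\langle k,k\rangle$ contains the first position of $R_u$.
- Its children are $[s,k-1]$ and $[k+1,t]$, provided that they are nonempty.

Note that $\langle s,k-1\rangle\subseteq L_u$, $x_k\in R_u$ and $\langle k+1,t\rangle\subseteq R_u$. Hence the tree of blocks has depth at most $H$. Each inner index is the pivot of exactly one block.

Choose the residue modulo $M$ for which the pivots of the blocks at the corresponding depths have the least total weight. We call these blocks and their pivots *marked*. Set $\bar w_k=2w_k$ if $k$ is marked and $\bar w_k=w_k$ otherwise, and write $\bar w[i,j]=\sum_{k=i}^j\bar w_k$. Then
$$\bar w[2,r-1]\le\Big(1+\frac1M\Big)\sum_{k=2}^{r-1}w_k. \tag{2}$$

The marking is fixed once and is used at all levels of the next proof. This is why the extra payments do not accumulate.

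**Lemma 7.** *Let $[i,j]$ be an interval of inner indices, let $v$ be a node with $\langle i,j\rangle\subseteq I_v$, and let $y\ge y_0$. Then $\langle i,j\rangle$ can be partitioned into at most $K-3$ segments whose prices in the $(v,y)$-test sum to at most $\lambda^{h(v)}\,\bar w[i,j]$.*

*Proof.* We use induction on $h(v)$. The claim is trivial for an empty interval. Observe that $q_i,\dots,q_j\in Q_v$, and that the node of any block inside $[i,j]$ lies in the subtree of $v$.

Consider a marked block with at least two indices, node $u$ and pivot $k$. Since $x_k\in R_u$, the height $y_u(w_k)$ exists and is at most $y_k$. We call the block *low* if $y_u(w_k)<y$, and *high* otherwise.

*Step 1: Low blocks.* Suppose that $[i,j]$ contains a low block. Take the one with the largest pivot $k$, and let $u$ be its node. The quadrant that defines $y_u(w_k)$ has weight at most $w_k$, and it covers all points of height at least $y$ to the left of $R_u$. Thus the part of $\langle i,k\rangle$ to the left of $R_u$ has price at most $w_k$.

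The rest of $\langle i,k\rangle$ lies in $\langle k,k\rangle$, so it also has price at most $w_k$. We have covered $\langle i,k\rangle$ by two segments of total price at most $2w_k=\bar w_k$. It remains to handle $[k+1,j]$, which contains no low block.

*Step 2: High blocks.* Let $[s,t]\subseteq[i,j]$ be a high block with node $u$ and pivot $k$. Set
$$A=\bar w[s,k-1]+w_k\qquad\text{and}\qquad B=w_k+\bar w[k+1,t].$$
Since $k$ is marked, $A+B=\bar w[s,t]$. We show that $\langle s,t\rangle\cap L_u$ has price at most $\lambda^{h(u)}A$ and that $\langle s,t\rangle\cap R_u$ has price at most $\lambda^{h(u)}B$.

For the left part, consider any threshold $y'\ge y_s$, and note that $y'>y_0$. If $s=k$, then $q_k$ covers $P(L_u,y')$. Otherwise we split $L_u$ into three parts:

- the positions up to $x_s$, whose relevant points are covered by $q_s$;
- the segment $\langle s+1,k-1\rangle$, to which we apply the induction hypothesis at the left child of $u$ with threshold $y'$;
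- the positions after $x_{k-1}$, whose relevant points are covered by $q_k$ because of (1).

In both cases we obtain at most $K$ segments of total price at most $\lambda^{h(u)-1}A$ in the $(u,y')$-test, and no shortcut of $u$ is used. By Lemma 4, $\operatorname{Chain}_{u,y'}(L_u)\le c$, where $c$ is the largest budget not exceeding $\lambda^{h(u)}A$.

This holds for all $y'\ge y_s$, and $y_s$ is the height of an object in $I_u$. Hence the left row contains a shortcut $(L_u,y'',c)$ with $y''\le y_s$. By (1), all relevant points in $\langle s,t\rangle\cap L_u$ are higher than $y_s$. So option (c) applies to this segment.

For the right part, let $y^*=y_u(w_k)$. Since the block is high, $y_0\le y\le y^*\le y_k$. The segment $J=\langle s,t\rangle\cap R_u$ is a prefix of $R_u$. It consists of a part of $\langle k,k\rangle$, followed by $\langle k+1,t\rangle$. In the $(u,y^*)$-test the first part has price at most $w_k$. To the second part we apply the induction hypothesis at the right child of $u$ with threshold $y^*$.

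By Lemma 4, every prefix $J'$ of $J$ satisfies $\operatorname{Chain}_{u,y^*}(J')\le c$, where $c$ is now the largest budget not exceeding $\lambda^{h(u)}B$. Hence the right row for $\omega=w_k$ contains a shortcut $(J'',y^*,c)$ with $J\subseteq J''$. By (1), all relevant points in $J$ are higher than $y_k\ge y^*$. So option (c) applies to $J$.

*Step 3: The partition.* Let $[i',j]$ be the interval that remains after Step 1. A block that meets $[i',j]$ without being contained in it includes $i'-1$ or $j+1$. There are at most $2(H+1)$ such blocks. For each of their pivots $k\in[i',j]$ we use the segment $\langle k,k\rangle$.

Every other index of $[i',j]$ lies in a maximal block contained in $[i',j]$. Such a block is the root or a child of one of the blocks above, so there are at most $4(H+1)$ of them. We process each of them from the top:

- At an unmarked block or a leaf, we use the segment $\langle k,k\rangle$ of the pivot and continue with the children.
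- At any other block, which is marked and therefore high, we use the two segments from Step 2 and stop.

Every $M$-th depth is marked, so we visit fewer than $2^M$ blocks inside each maximal block. The total number of segments is at most
$$2+2(H+1)+4(H+1)\cdot2^{M+1}\le K-3.$$
Each index $k$ contributes at most $\lambda^{h(v)}\bar w_k$ to the total price. ∎

*Proof of Proposition 6.* Only the approximation ratio remains to be shown. We partition $I$ into four parts, some of which may be empty:

- the positions up to $x_1$, of price at most $w_1$;
- the segment $\langle2,r-1\rangle$, which we subdivide using Lemma 7 with $v_0$ and $y_0$;
- if $r\ge2$, the positions in $(x_{r-1},x_r]$, of price at most $w_r$;
- the positions after $x_r$, of price $0$.

These are at most $K$ segments. By Lemma 4 and (2), the answer is at most
$$\lambda^{H+1}\Big(1+\frac1M\Big)\sum_{k=1}^r w_k\le\alpha\cdot\operatorname{opt}_{v_0}(I,y_0).\qquad∎$$

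### 3.3 Proofs of Theorem 1 and Corollary 2

After each update we query the root with the segment of all positions and $y=-\infty$. Including the rounding of the weights, the ratio is $(1+\varepsilon)\alpha$. This is $1+O(\varepsilon)$ for $M=\lceil1/\varepsilon\rceil$ and $2+O(\varepsilon)$ for $M=1$. Rescaling $\varepsilon$ proves Theorem 1.

For Corollary 2, map an interval $[l,r]$ that must be covered to the point $(l,r)$. Map an interval $[l',r']$ that may be chosen to the quadrant $\{x\le r',\ y\ge l'\}$. The quadrant contains the point if and only if the two intervals intersect.

Set cover is the case in which the intervals to be covered are single points. Hitting set is the case in which the intervals to be chosen are single points. For dominating set, every interval plays both roles. ∎

## 4 Fully Dynamic Unit-Square Cover

We first consider quadrants of all four types and prove the following proposition. At the end of the section we derive Theorem 3 from it.

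**Proposition 8.** *Let $M\ge3$. For quadrants of all four types, we can maintain a cover of weight at most $6\alpha(1+2\varepsilon)$ times the optimum with small worst-case update time.*

### 4.1 Cutting a Solution into Strips

We call NW and NE quadrants *northern*, and SW and SE quadrants *southern*. The difficulty is that a northern and a southern staircase can advance side by side, so that a direct DP has to track both. We avoid this by cutting the solution into strips in which one of the two does not change.

A *strip cover* of a segment $Z$ is a cover of all points in $Z$ that has the following form. It contains at most one *leader*, which spans all of $Z$. All its other quadrants have the same type. If there is a leader, then this type is southern for a northern leader and northern for a southern leader.

**Lemma 9.** *Let $S$ be a set of quadrants that covers all points. The positions can be partitioned, from left to right, into segments $Z_1,\dots,Z_r$ with strip covers $S_1,\dots,S_r\subseteq S$ such that:*

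1. *$\sum_t w(S_t)\le3\,w(S)$, where $w(\cdot)$ denotes total weight;*
2. *for all but at most $12$ indices $t$, the corners of all quadrants in $S_t$ lie in $Z_{t-2}\cup\dots\cup Z_{t+2}$.*

Segments with indices outside $[1,r]$ are taken to be empty. We call the $Z_t$ *strips*, and we call the indices that satisfy the condition in the second item *regular*.

*Proof.* For a position $x$, let $\operatorname{north}(x)$ be the lowest northern quadrant of $S$ that spans $x$. Let $\operatorname{south}(x)$ be the highest southern one. We use the value $\bot$ if there is none. We say that these quadrants are *active* at $x$. Every point is covered by a quadrant that is active at its position.

We collect three facts about NW quadrants. The other types are symmetric.

First, an NW quadrant $q$ is active exactly at the positions that it spans and that lie to the right of all lower NW corners of $S$ and to the left of all lower NE corners of $S$. These positions form a segment.

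Second, the positions with an active NW quadrant form a prefix of all positions. Indeed, let an NW quadrant $q$ be active at $x'$, and let $x<x'$. Then $q$ spans $x$, so $\operatorname{north}(x)\neq\bot$. If $\operatorname{north}(x)$ were an NE quadrant, it would be lower than $q$ and would span $x'$, a contradiction.

Third, suppose that $q$ is active somewhere, but not at its own corner. Then its segment ends just before the corner of a lower NE quadrant. The northern quadrant that is active at this corner is lower than $q$. It cannot be of type NW, since it would then also span the preceding position. By the second fact, $q$ is the last active NW quadrant. Hence at most one quadrant of each type is active somewhere but not at its own corner.

Now place one *cut* after the last position with an active NW quadrant, and one after the last position with an active SW quadrant, if such positions exist. We form the strips greedily from left to right. A strip that starts at $x$ is extended for as long as it crosses no cut and at least one of $\operatorname{north}$ and $\operatorname{south}$ is constant on it. Let $S_t$ consist of the quadrants that are active somewhere in $Z_t$.

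The constant side provides the leader, unless its value is $\bot$. Because of the cuts, the quadrants on the other side have the same type. So $S_t$ is a strip cover.

Consider the segment on which a quadrant $q$ is active. It crosses at most one cut, namely the cut of the opposite side. A strip that starts inside this segment extends at least to its end, unless it stops at that cut. Therefore $q$ is active in at most three strips, and these are consecutive. This proves the first item.

If $q\in S_t$ is active at its own corner, then this corner lies in $Z_{t-2}\cup\dots\cup Z_{t+2}$. The at most four remaining quadrants affect at most $12$ strips. ∎

### 4.2 The DP

We maintain the data structure of Proposition 6 for each of the four types, by reflecting the plane. All four copies use the same search tree, and their shortcuts form the first round in the sense of Lemma 5. In a second round we compute *strip shortcuts*. A strip shortcut of $u$ is a pair $(J,c')$ with $J\subseteq I_u$, together with a certificate for a cover of *all* points in $J$ by quadrants from $Q_u$ of weight at most $c'$.

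**Formal DP Definition.** The *$v$-test* applies to segments $I\subseteq I_v$, and all points are relevant. The price of $I$ is the cheapest of the following options:

- (a) Cover all points in $I$ by quadrants of a single type, using Proposition 6 at $v$.
- (b) Choose a northern type and $\omega\in\Omega$. Take the lowest quadrant of this type in $Q_v$ that spans $I$ and has weight at most $\omega$. Cover the points of $I$ below it by quadrants of a single southern type, using Proposition 6 at $v$. The symmetric choice with north and south exchanged is also allowed.
- (c) Use a strip shortcut $(J,c')$ in the subtree of $v$ with $I\subseteq J$, at price $c'$.

The test takes small time. Moreover,
$$\text{if } Z\subseteq I_v \text{ has a strip cover } S'\subseteq Q_v, \text{ then } Z \text{ is } \alpha\, w(S')\text{-easy in the } v\text{-test.} \tag{3}$$
To see this, consider any subsegment of $Z$. If $S'$ has no leader, we use (a). Otherwise we use (b) with the type and weight of the leader. The quadrant found in (b) covers all points of the subsegment that the leader covers. So the other quadrants of $S'$ are a feasible solution for the query to Proposition 6.

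**Computing the DP.** Let $\operatorname{Chain}_u$ denote the procedure of Lemma 4 for the $u$-test without the strip shortcuts of $u$ itself. An internal node $u$ stores two rows. For each $c\in\mathcal C$, we run a binary search over the suffixes of $L_u$, from short to long. We look for a suffix $J$ with $\operatorname{Chain}_u(J)\le c$ and store $(J,c)$. We do the same for the prefixes of $R_u$. The conditions of Lemma 5 hold.

After each update we apply Lemma 4 to the segment of all positions, with the full test of the root. The result is the maintained solution.

### 4.3 Analysis

Apply Lemma 9 to an optimal cover $S$, and set $c_t=\alpha\,w(S_t)$. A strip inside $I_u$ may use quadrants whose corners lie outside $I_u$, and the rows of $u$ cannot see these. The next lemma leaves such strips to the caller.

**Lemma 10.** *Let $i,\dots,j$ be consecutive regular indices, and let $v$ be a node with $Z_i\cup\dots\cup Z_j\subseteq I_v$. Then this union can be partitioned into at most $2h(v)+6$ segments of the following two kinds:*

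- *a strip $Z_t$, which is charged $c_t$;*
- *a subsegment of $J$ for a strip shortcut $(J,c')$ in the subtree of $v$, which is charged $c'$.*

*The total charge is at most $2\lambda^{h(v)}\sum_{t=i}^jc_t$.*

*Proof.* We use induction on $h(v)$. The claim is trivial if there is at most one strip. Otherwise let $u$ be the lowest node whose segment contains the union, and let $Z_k$ contain the first position of $R_u$.

If $k\le i+1$, we keep the at most two strips $Z_i,\dots,Z_k$ and apply the induction hypothesis to $k+1,\dots,j$ at the right child of $u$. If $k\ge j-1$, we keep $Z_k,\dots,Z_j$ and apply it to $i,\dots,k-1$ at the left child. In both cases both bounds follow.

Now suppose that $i+2\le k\le j-2$. We keep $Z_i$, $Z_{i+1}$, $Z_{j-1}$ and $Z_j$. For $i+2\le t\le j-2$, regularity gives $S_t\subseteq Q_u$. By (3), these strips are $c_t$-easy in the $u$-test, without any use of strip shortcuts.

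Let $J=(Z_{i+2}\cup\dots\cup Z_k)\cap L_u$. If $J$ is nonempty, it is a suffix of $L_u$. We apply the induction hypothesis to $i+2,\dots,k-1$ at the left child of $u$, and we add the segment $Z_k\cap L_u$ with charge $c_k$. This partitions $J$ into at most $2H+7\le K$ segments. Each of them is easy for its charge in the test used by $\operatorname{Chain}_u$.

By Lemma 4, $\operatorname{Chain}_u$ is at most
$$\lambda^{h(u)}\Big(c_k+2\sum_{t=i+2}^{k-1}c_t\Big)$$
on every suffix of $J$. Consider the largest budget not exceeding this bound. The binary search for this budget stores a strip shortcut that contains $J$.

Symmetrically, $(Z_k\cup\dots\cup Z_{j-2})\cap R_u$ is contained in a strip shortcut of value at most $\lambda^{h(u)}\big(c_k+2\sum_{t=k+1}^{j-2}c_t\big)$. We have used at most six segments, and each $c_t$ is charged at most $2\lambda^{h(u)}$ times. ∎

*Proof of Proposition 8.* The at most $12$ irregular strips divide the regular ones into at most $13$ runs. We apply Lemma 10 to each run at the root. Together with the irregular strips, this gives at most $12+13(2H+6)$ segments, which is at most $K$ because $M\ge3$.

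All quadrants are available at the root. By (3) and option (c), every segment is therefore easy for its charge. By Lemmas 4 and 9, the returned value is at most
$$2\lambda^{H+1}\sum_t c_t\le 6\alpha(1+2\varepsilon)\,w(S).$$
If no cover exists, the first part of Lemma 4 shows that we return $\infty$. The time bounds follow from Lemma 5. ∎

### 4.4 Proof of Theorem 3

We use the standard reduction to quadrants [1]. Divide the plane into the cells $[i,i+1)\times[j,j+1)$ with $i,j\in\mathbb Z$. A closed unit square meets four cells, and inside each of them it coincides with a quadrant.

For every cell that contains a point or meets a square, we maintain the data structure of Proposition 8. The cells are kept in a balanced search tree, and an update affects at most four of them. Our solution is the union of their solutions. We also maintain the sum of the finite values, the number of infeasible cells, and a list of the cells with nonempty solutions.

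The optima of the cells sum to at most four times the global optimum. Including the rounding of the weights, the ratio is therefore at most $24\alpha(1+2\varepsilon)(1+\varepsilon)$. For $\varepsilon=1/200$ and $M=200$ this is less than $25$, and small quantities are $\operatorname{polylog}(nW)$.

Finally, the unit square centered at $s$ contains $p$ if and only if the unit square centered at $p$ contains $s$. This turns hitting set into set cover. ∎

## A Further Related Work

Agarwal et al. [1] gave the first fully dynamic algorithms for unweighted intervals and unit squares. Their results include a polylogarithmic update time for unweighted interval hitting set. Chan and He [4] obtained sublinear update times for further ranges, including squares of arbitrary sizes. Khan et al. [12] achieved polylogarithmic update times for rectangles, with polylogarithmic approximation ratios and with either the points or the ranges fixed in advance.

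The closest work is that of Chan et al. [5]. Their data structure for weighted intervals already uses one-sided subproblems and pays more than once for an interval that crosses a boundary. What is new in our proofs is the restriction of these payments to marked blocks, the canonical thresholds for quadrants, and the decomposition into strips.

We take from Henzinger et al. [9] the representation of DP rows as rounded monotone step functions, the choice of a rounding error inversely proportional to the depth, and the recomputation of rows along a path after an update. They build on Chan's use of such functions for knapsack [3]. Like their DP for source location, our rows are stored in inverted form, mapping a budget to a region. Our choice of the marked depths is the shifting argument of Baker [2] and of Hochbaum and Maass [11].

Combining a few input objects with stored subsolutions also underlies the dynamic $(1+\varepsilon)$-approximations for weighted interval scheduling [6, 10]. Gawrychowski and Janczewski [8] maintain sparse families of subsolutions for the longest increasing subsequence. These are maximization problems, in which an object that crosses a boundary can be discarded. In a covering problem it has to be paid for on both sides.

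## B Omitted Proofs

### B.1 Implementation of (P1)–(P3)

Willard and Lueker [14] showed that a planar point set can be maintained under insertions, deletions and rectangle counting queries in $O(\log^2n)$ worst-case time per operation. Applied to the points, this gives (P1).

For (P3), we keep a second such structure for all objects, together with a balanced search tree on their heights. A binary search over the heights with counting queries finds the required object.

For (P2), each node stores the answer for its own segment, for every type and every $\omega\in\Omega$. These answers are computed from those of the children. Any segment is the union of the segments of $O(H)$ nodes.

Subtree sizes let us convert between objects and positions. Stored segments are represented by their first and last objects, so they are not affected by updates elsewhere. ∎

### B.2 Proof of Lemma 4

Let $I=[a,b]$. We compute rows $F_0,\dots,F_K$ that map budgets to positions. The invariant is that we know at most $t$ pieces of total weight at most $c$ that cover the relevant points in $[a,F_t(c)]$. We set $F_0(c)=a-1$ for all $c$.

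To compute $F_t(c)$, we try every budget $c'\le c$. Let $e'=F_{t-1}(c')$. We run a binary search over $e\in(e',b]$ for a position such that $(e',e]$ has price at most $c-c'$. If none is found, we take $e=e'$. Then $F_t(c)$ is the largest position obtained over all $c'$.

We let $\operatorname{Chain}(I)$ be the smallest $c$ with $F_K(c)=b$, or $\infty$ if there is none. This uses $O(K|\mathcal C|^2\log n)$ calls to the test, and the first property follows from the invariant.

For the second property, a partition into easy segments induces such a partition on every subsegment. So it suffices to consider $I'=I$. Let $e_t$ be the last position of the $t$-th segment, let $e_0=a-1$, and let $s_t=c_1+\dots+c_t$. We claim that $F_t(c)\ge e_t$ for some budget $c\le(1+\delta)^ts_t$. This is clear for $t=0$.

Let $c'$ be such a budget for $t-1$, and let $c$ be the smallest budget that is at least $c'+c_t$. Since $c'+c_t\in\{0\}\cup[1,1000nW]$, this budget exists and satisfies
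$$c\le(1+\delta)(c'+c_t)\le(1+\delta)^ts_t.$$
Let $e'=F_{t-1}(c')\ge e_{t-1}$. If $e'\ge e_t$, we are done. Otherwise, every segment $(e',e]$ with $e\le e_t$ lies in the $t$-th segment and has price at most $c_t\le c-c'$. Hence the binary search returns a position that is at least $e_t$.

This proves the claim. Since $F_t(c)\ge F_{t-1}(c)$, the bound also holds if there are fewer than $K$ segments. ∎

### B.3 Proof of Lemma 5

An insertion or deletion in an AVL tree, including its rotations, changes the subtrees of $O(\log n)$ nodes. The set of these nodes is closed under taking ancestors. We first update the tree and the structures for (P1)–(P3). Then we recompute the shortcuts of these nodes from the bottom up, in small total time.

For every other node, the objects in its segment and all data in its subtree are unchanged. Thus its shortcuts are exactly those that a recomputation would produce, and its certificates remain valid.

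When we create a certificate, we remove all entries that represent the empty multiset. To report a solution, we expand its certificate recursively. The recursion has depth $O(H)$ and every branch ends in a quadrant, so it takes $O(H)$ time per listed quadrant.

Finally, a quadrant $q$ can only occur in shortcuts of the ancestors of its leaf. There is a small number of these shortcuts. We compute the multiplicity of $q$ in each of them from the bottom up, and then in the certificate of the solution. ∎
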